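# Optimal Strong Approximations for Heavy-Tailed Sums, with Applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Komlós–Major–Tusnády (KMT) theorem determines how closely a light-tailed random walk can follow a Brownian motion. We prove its counterpart for $\alpha$-stable limits, $0<\alpha<2$. When the step law agrees with a two-sided stable law to order $r>\alpha$, there are three regimes. If the exact order is $r<1+\alpha$, an almost sure error $O(a_n)$ is possible if and only if $\sum a_n^{-p}<\infty$, where $p=(2r-\alpha)/(1+\alpha-r)$. If $r=1+\alpha$, the KMT inequality holds with its logarithmic error. If $r>1+\alpha$ and the step density satisfies a lower bound, the walk and the stable process can be kept within a constant distance at all integer times. The proofs rest on a new $\mathcal W_\infty$ estimate on path space. We apply the results to Pareto sums, the functional stable limit theorem and first hitting times.

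## 1 Introduction

Let $S_n$ be a sum of $n$ i.i.d. random variables with an exponential moment. The theorem of Komlós, Major and Tusnády [12] provides a Gaussian random walk $(Z_k)$ such that
$$\mathbb P\Big(\max_{k\le n}|S_k-Z_k|>C\log(n/\delta)\Big)\le\delta .\tag{1.1}$$
By a theorem of Bártfai [1], the logarithm cannot be improved unless the steps are Gaussian. With $q>2$ moments, the optimal error is $o(n^{1/q})$ [12, 14]. Chatterjee [4] approached (1.1) through Stein's method. Ye and Austern [20] obtained computable thresholds of order $\log^2n$ for bounded steps, and raised the extension to heavier tails.

For tails of index $\alpha<2$, the Brownian motion must be replaced by an $\alpha$-stable process $L$, and much less is known. Stout [18] gave conditions for $S_n-L_n=o(n^{1/\gamma})$ with $\alpha\le\gamma<2$; see also [2, 3]. Coupling the steps in i.i.d. pairs cannot beat $\sqrt n$, because the difference is then itself a random walk. The conditional quantile construction of KMT is also ill suited to the problem: a large block sum comes from one large step, which the two walks must take at the same time. To our knowledge, the optimal error was unknown even for Pareto steps.

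In this paper we determine it. The answer depends on the order $r>\alpha$ to which the step law agrees with the stable law. For stable laws with jumps of both signs, it is as follows.

| Order | Optimal size of the error up to time $n$ |
|---|---|
| $\alpha<r<1+\alpha$ | $n^{1/p}$, where $p=\frac{2r-\alpha}{1+\alpha-r}$ |
| $r=1+\alpha$ | $\log n$ (lower bound proved for symmetric laws) |
| $r>1+\alpha$ | bounded (given a lower bound on the step density) |

The first two rows cover lattice and singular laws, and the first comes with an exact integral test. For example, symmetric Pareto sums with $\alpha=3/2$ have size $n^{2/3}$, and their optimal error is $n^{1/5}$. The last row has no Gaussian analogue. It holds for polynomial tails of any index $\alpha>0$, and the bound is a deterministic constant.

### 1.1 Outline of the paper

Section 2 states the upper and lower bounds. Section 3 treats stable laws with jumps of one sign, and Section 4 gives applications. Section 5 presents the gradient inequality behind the upper bounds. Section 6 discusses limitations. The remaining proofs are in the appendices.

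## 2 Main results

### 2.1 Assumptions and notations

Fix $\alpha>0$ and set
$$w(x):=\max(1,|x|)^{-1-\alpha},\qquad s:=\lfloor\alpha\rfloor+2,$$
so that $s-1>\alpha$. For a law $\mu$ on $\mathbb R$, we write $F_\mu$ for its distribution function, $\varphi_\mu$ for its characteristic function, and $S^\mu$ for the random walk with step law $\mu$ started at $0$. Densities are identified with measures. Constants $c,C>0$ may change from line to line. They never depend on $n$, $\delta$ or the scale $R$.

We write $C^1_b$ for the bounded functions on $\mathbb R^n$ with bounded continuous gradient. We set $|\nabla f|_1:=\sum_k|\partial_kf|$ and $f(S):=f(S_1,\dots,S_n)$.

**Definition 1 (Path distance).** Let $d(\mu,\nu)$ be the infimum of all $D$ for which some coupling satisfies $\sup_{k\ge1}|S_k^\mu-S_k^\nu|\le D$ almost surely.

By tightness, the infimum is attained, and it suffices to find a coupling within $D$ for each finite horizon. We compose couplings by the gluing lemma without further mention.

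**Assumption $(r)$.** We have $0<\alpha<2$ and $\alpha<r\le1+\alpha$. The law $\nu$ is nondegenerate $\alpha$-stable. For some $K$ and all $k\in\mathbb Z$, $\theta\in\mathbb R$,
$$|(\mu-\nu)([k,k+1))|\le K(1+|k|)^{-1-r},\qquad |\varphi_\mu(\theta)-\varphi_\nu(\theta)|\le K|\theta|^r.\tag{2.1}$$
The order is *exact* if $\liminf_{\theta\downarrow0}\theta^{-r}|\varphi_\mu(\theta)-\varphi_\nu(\theta)|>0$.

Under this assumption we write $S=S^\mu$ and $L=S^\nu$, so $L$ is a stable Lévy process observed at integer times. For $r<1+\alpha$ we set
$$p:=\frac{2r-\alpha}{1+\alpha-r}.$$
We call $\nu$ *two-sided* if its Lévy measure charges both half-lines. Its density $g$ then satisfies $cw\le g\le Cw$. See [21] for this and the other standard facts on stable laws used below.

### 2.2 Transport step and proof overview

We split the difference of two distribution functions into pieces that each live at one scale.

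**Definition 2 (Atom).** For $R\ge1$, an *$R$-atom* is a bounded measurable function $J$, supported in $[-R,R]$, with $\int x^jJ(x)\,dx=0$ for $0\le j\le s-2$. Its *weight* is $[J]:=R^{1+\alpha}\|J\|_\infty$.

**Proposition 2.1.** *Let $\alpha,c_0>0$ and let $\mu_0,\mu_1\ge c_0w$ be probability measures. If $F_{\mu_1}-F_{\mu_0}=\sum_iJ_i$ in $L^1$, where the $J_i$ are atoms, then*
$$d(\mu_0,\mu_1)\le \frac{C_\alpha}{c_0}\sum_i[J_i].$$

The idea is to compensate a change in one step by changing later steps. Because the tails are heavy, a block of $m$ steps contains a random component that is smooth at scale $m^{1/\alpha}$. We pass the perturbation from this component to that of a block twice as long, and repeat indefinitely. One transfer costs $m\cdot m^{-(s-1)/\alpha}$, which is summable over dyadic $m$.

The next lemma turns such an infinitesimal estimate into a coupling. It is in the spirit of the interpolation bounds of [15]. A threshold that moves along an interpolation is also used in [13].

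**Lemma 2.2.** *Let $\mathbb E_t$ denote expectation for the walk with step law $\mu_t=(1-t)\mu_0+t\mu_1$. Let $D>0$ and $\eta\ge0$. Suppose that for all $t\in[0,1]$ and $f\in C_b^1$,*
$$\Big|\frac{d}{dt}\mathbb E_tf(S)\Big|\le D\Big(\mathbb E_t|\nabla f(S)|_1+\eta\sup|\nabla f|_1\Big).$$
*Then some coupling satisfies $\mathbb P(\max_{k\le n}|S^{\mu_0}_k-S_k^{\mu_1}|>4D)\le\eta$.*

*Proof.* Let $B\subset\mathbb R^n$ be closed and nonempty. Mollifying the sup-norm distance to $B$ gives a smooth function $u$, within $D/2$ of that distance, with $|\nabla u|_1\le1$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,D/2]$ and to $0$ on $[5D/2,\infty)$, with $|\chi'|\le1/D$.

Put $f_t=\chi(u-Dt)$. Then $\partial_tf_t\ge D|\nabla f_t|_1$, so $\frac d{dt}\mathbb E_tf_t(S)\ge-\eta$. Moreover $f_0=1$ on $B$, and $f_1=0$ at distance $4D$ or more from $B$. Hence
$$\mathbb P_0(S\in B)\le\mathbb P_1(\operatorname{dist}(S,B)\le4D)+\eta .$$
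Strassen's theorem [19] gives the coupling. ∎

Proposition 2.1 is deduced from this lemma in Section 5.

### 2.3 Couplings and theoretical guarantees

Our first theorem applies to every tail index, and neither law needs to be stable.

**Theorem 2.3 (Bounded error).** *Let $\alpha,c_0>0$ and $r>1+\alpha$. Let $\mu,\nu\ge c_0w$ be probability measures such that*
$$|F_\mu(x)-F_\nu(x)|\le K\max(1,|x|)^{-r},\qquad \int x^j(F_\mu-F_\nu)(x)\,dx=0\quad(0\le j\le\lfloor\alpha\rfloor).$$
*Then there is a coupling under which*
$$\sup_{n\ge1}|S_n^\mu-S_n^\nu|\le C_{\alpha,r}K/c_0\quad\text{almost surely.}$$

**Theorem 2.4 (KMT inequality for stable laws).** *Suppose that Assumption $(r)$ holds and that $\nu$ is two-sided. Define*
$$\mathcal D_n(\delta):=\begin{cases}(n/\delta^2)^{1/p}&\text{if } r<1+\alpha,\\ \log(n/\delta)&\text{if } r=1+\alpha.\end{cases}$$

*(a) For all $n\ge2$ and $\delta\in(0,1/2]$, there is a coupling with*
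$$\mathbb P\Big(\max_{k\le n}|S_k-L_k|>C\,\mathcal D_n(\delta)\Big)\le\delta .$$

*(b) If $r=1+\alpha$, there is a coupling with $S_n-L_n=O(\log n)$ almost surely.*

*(c) If $r<1+\alpha$, and $(a_n)$ is positive and nondecreasing with $\sum a_n^{-p}<\infty$, there is a coupling with $S_n-L_n=O(a_n)$ almost surely.*

Both theorems are proved in Appendix B.

### 2.4 Analysis of the rate

The rates of Theorem 2.4 cannot be improved.

**Theorem 2.5.** *Suppose that Assumption $(r)$ holds with exact order. The following hold for every coupling of $S$ and $L$.*

*(a) If $r<1+\alpha$, then $\mathbb P(\max_{k\le n}|S_k-L_k|\le x)\le Cx^p/n$ for all $n\ge1$ and $x\ge1$.*

*(b) If $r=1+\alpha$ and $\mu,\nu$ are symmetric, then $\mathbb P(\max_{k\le n}|S_k-L_k|\le c\log n)\to0$, uniformly over couplings.*

*(c) If $r<1+\alpha$, and $(a_n)$ is positive and nondecreasing with $\sum a_n^{-p}=\infty$, then $\limsup_n|S_n-L_n|/a_n=\infty$ almost surely.*

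The proof is in Appendix C. The exponent $p$ comes from a balance between two mechanisms. The discrepancy among steps smaller than $R$ can be removed by moving the path by $R^{1+\alpha-r}$, whatever the horizon. The discrepancy among larger steps is statistically undetectable until time $R^{2r-\alpha}$.

### 2.5 Comparison to existing results

The errors in [18] are of larger order than $\sqrt n$. Earlier results do allow less regular laws than (2.1), but some local condition is needed for the rate $n^{1/p}$. If one assumes only $F_\mu-F_\nu=O(|x|^{-r})$, the support of $\mu$ may have gaps of length $|x|^{1+\alpha-r}$. The largest step alone then forces an error of order $n^{(1+\alpha-r)/\alpha}$.

For $1<\alpha<2$ and Pareto steps, the normalized sum at a single time converges at rate $n^{1-2/\alpha}$ in Wasserstein distance [5]. Coutin, Decreusefond and Huang [6] obtained a slower Wasserstein rate for the whole path in fractional Sobolev norms. Corollary 4.2 shows that, in Prokhorov distance, the sequence of partial sums converges at the single-time rate. González Cázares, Kramer-Bang and Mijatović [9] study jump-by-jump couplings in the small-time regime. Like theirs, our lower bounds start from characteristic functions.

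Halász and Major [10] discovered that, without moment assumptions, partial sums observed with bounded errors need not determine the step law. Theorem 2.3 gives a general criterion for this phenomenon, which covers the two-sided stable laws. Theorem 2.5 identifies $1+\alpha$ as its threshold.

## 3 Extension to one-sided stable laws

When the stable process has jumps of one sign, we lose one logarithm.

**Theorem 3.1.** *Suppose that Assumption $(r)$ holds, that $\nu$ has only positive jumps, and that $\int e^{-\lambda x}d\mu<\infty$ for some $\lambda>0$. Then Theorem 2.4(a) holds with $\mathcal D_n(\delta)$ replaced by $\mathcal D_n(\delta)\log(n/\delta)$.*

The proof is in Appendix D. For $r<1+\alpha$, applying it on blocks of length $2^i$ with $\delta=(i+1)^{-2}$ gives an almost sure error $n^{1/p+o(1)}$. Theorem 2.5 does not require two-sidedness, so the exponent $1/p$ is optimal here as well.

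## 4 Applications

### 4.1 Pareto sums

Let $\mu$ have density $\frac\alpha2|x|^{-1-\alpha}\mathbf 1_{|x|\ge1}$, with $0<\alpha<2$. Let $\varphi_\nu(\theta)=e^{-c_\alpha|\theta|^\alpha}$, where $c_\alpha=\alpha\int_0^\infty(1-\cos x)x^{-1-\alpha}dx$.

**Corollary 4.1.** *The optimal order in probability of $\max_{k\le n}|S_k-L_k|$ is*
$$n^{\frac{1-\alpha}{3\alpha}}\ \ (\alpha<1),\qquad \log n\ \ (\alpha=1),\qquad n^{\frac{\alpha-1}{4-\alpha}}\ \ (\alpha>1).$$
*For $\alpha>1$, let $B$ be a standard Brownian motion independent of $S$. Then $L$ can be constructed so that, almost surely,*
$$\sup_{n\ge1}\Big|S_n+\sqrt{\tfrac{\alpha}{2-\alpha}}\,B_n-L_n\Big|\le C .$$

*Proof.* We have $g(x)=\frac\alpha2|x|^{-1-\alpha}+O(|x|^{-1-2\alpha})$ and
$$\varphi_\mu(\theta)=1-c_\alpha|\theta|^\alpha+\frac{\alpha\theta^2}{2(2-\alpha)}+O(\theta^4).$$
So Assumption $(r)$ holds with exact order $r=\min(2,2\alpha)$. For $\alpha=1$, exactness follows from $c_1=\pi/2\ne1$. Theorems 2.4 and 2.5 give the first claim.

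Adding the Gaussian step yields a law $\mu'\ge cw$ with $H:=F_{\mu'}-F_\nu=O(|x|^{-2\alpha})$. It also cancels the $\theta^2$ term, so
$$-i\theta\int e^{i\theta x}H(x)\,dx=\varphi_{\mu'}(\theta)-\varphi_\nu(\theta)=o(\theta^2).$$
Thus $\int H=\int xH=0$, and Theorem 2.3 applies with $r=2\alpha>1+\alpha$. ∎

### 4.2 The functional stable limit theorem

**Corollary 4.2.** *Suppose that Assumption $(r)$ holds with exact order $r<1+\alpha$, and that $\nu$ is two-sided. For the sup norm on $\mathbb R^n$, the Prokhorov distance between the laws of $n^{-1/\alpha}(S_k)_{k\le n}$ and $n^{-1/\alpha}(L_k)_{k\le n}$ is of exact order $n^{1-r/\alpha}$.*

*Proof.* For the upper bound, take $\delta=n^{1-r/\alpha}$ in Theorem 2.4(a), and note that $n^{-1/\alpha}\mathcal D_n(\delta)=\delta$. For the lower bound, use the bounded Lipschitz test function in (C.1) with $R=n^{1/\alpha}$. ∎

### 4.3 First hitting time probabilities

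For a boundary $\beta=(\beta_k)$, let $\tau_\mu(\beta):=\inf\{k\ge1:S_k^\mu\ge\beta_k\}$. Bounds obtained from an inequality such as (1.1) carry its failure probability as an additive term, as in [20]. Theorem 2.3 immediately gives a comparison with no such term, so it remains informative for events of arbitrarily small probability.

**Corollary 4.3.** *In the setting of Theorem 2.3, let $D=C_{\alpha,r}K/c_0$. For every boundary $\beta$ and every $n$,*
$$\mathbb P(\tau_\nu(\beta-D)>n)\le\mathbb P(\tau_\mu(\beta)>n)\le\mathbb P(\tau_\nu(\beta+D)>n).$$

## 5 A gradient inequality for heavy-tailed random walks

Let $S$ have i.i.d. steps $X_j\sim\mu$. For $J\in L^1(\mathbb R)$ and $f\in C_b^1$, define
$$\Lambda_\mu(J,f):=\sum_{j=1}^n\int J(y)\,\mathbb E\Big[\sum_{k\ge j}\partial_kf(S)\,\Big|\,X_j=y\Big]dy,$$
where the conditioning means that $X_j$ is replaced by $y$. Each $\partial_kf$ occurs $k$ times in this sum. For atoms, cancellation removes this factor.

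**Theorem 5.1.** *Let $\alpha,c_0>0$ and $\mu\ge c_0w$. For every atom $J$, every $n$ and every $f\in C^1_b$,*
$$|\Lambda_\mu(J,f)|\le\frac{C_\alpha}{c_0}\,[J]\;\mathbb E|\nabla f(S)|_1 .$$

The proof is in Appendix A.

*Proof of Proposition 2.1.* Every $\mu_t=(1-t)\mu_0+t\mu_1$ dominates $c_0w$. Differentiating the product measure and integrating by parts gives
$$\frac d{dt}\mathbb E_tf(S)=-\Lambda_{\mu_t}(F_{\mu_1}-F_{\mu_0},f)=-\sum_i\Lambda_{\mu_t}(J_i,f).$$
Apply Theorem 5.1, and then Lemma 2.2 with $\eta=0$. The resulting bound does not depend on $n$. ∎

## 6 Discussion

Our construction keeps the dyadic blocks of KMT, but replaces their quantile couplings by integration by parts. Telescoping over blocks of doubling length is also the mechanism of the second-order Boltzmann–Gibbs principle [8]. Here each block carries a variable with two properties: its scores are bounded, and it moves the partial sums monotonically. Together these give a $\mathcal W_\infty$ estimate.

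Theorem 2.3 needs heavy tails on both sides. For laws on $[0,\infty)$, Bártfai's argument applies to unusually small block sums and rules out an error $o(\log n)$.

Several questions remain open. We do not know whether bounded error is attainable for lattice steps, or the exact logarithmic factors in the one-sided case. The constants have not been evaluated numerically, and multivariate stable laws are not treated.

## Appendix A. Proof of Theorem 5.1

Constants in this appendix depend only on $\alpha$.

### A.1 A reference law

Let $q_l:=2^{l/\alpha}$ for $l\ge0$. Let $\Gamma^\pm_{i,l}$, $i\ge1$, be independent gamma variables with shape $s2^{-l}$ and scale $1$. Set
$$W_i^\pm:=\sum_{l\ge0}q_l\Gamma^\pm_{i,l},\qquad W_i:=W_i^+-W_i^-.$$

**Lemma A.1.** *The variables $W_i^+$ and $W_i$ have continuous densities $\rho^+$ and $\rho$, positive on $(0,\infty)$ and on $\mathbb R$ respectively. Both are bounded by $C_1w$ for some constant $C_1$.*

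*Proof.* The variable $W^+=W_1^+$ is infinitely divisible without drift. Its Lévy density is $\kappa(x)/x$, where
$$\kappa(x)=s\sum_l2^{-l}e^{-x/q_l}\le C\max(1,x)^{-\alpha}.$$
In particular it is finite. It is the sum of a gamma variable of shape $s\ge2$ and an independent nonnegative variable whose support contains $0$. Hence $\rho^+$ is bounded, continuous, and positive on $(0,\infty)$.

Let $x\ge1$. A jump larger than $x$ occurs with probability at most $Cx^{-\alpha}$. For $1\le j\le s$, we have $\kappa(y)\le Cy^{-\alpha j/s}$, so the sum of the other jumps has $j$-th cumulant
$$\int_0^xy^{j-1}\kappa(y)\,dy\le Cx^{j(1-\alpha/s)}.$$
Its $s$-th moment is therefore at most $Cx^{s-\alpha}$. By Markov's inequality, $\mathbb P(W^+>x)\le Cx^{-\alpha}$.

Differentiating the Laplace transform gives $x\rho^+(x)=\int_0^x\kappa(y)\rho^+(x-y)\,dy$. Thus
$$x\rho^+(x)\le\kappa(x/2)+\kappa(0)\,\mathbb P(W^+>x/2)\le Cx^{-\alpha}.$$
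The claims on $\rho$ follow by convolution, since $w*w\le Cw$. ∎

### A.2 Block variables

Let $S$ be the walk with steps $W_i$, and fix $j\le n$. Define
$$G_l^\pm:=\sum_{j<i\le j+2^l}\Gamma_{i,l}^\pm,\qquad V_l:=q_l(G_l^+-G_l^-),$$
and let $\gamma_l$ be the density of $V_l$. Each $G_l^\pm$ is gamma with shape $s$.

**Lemma A.2.** *(a) We have $|\gamma_l^{(i)}|\le q_l^{-i}\gamma_l$ for $0\le i\le s-1$.*

*(b) The walk can be written as a function of the independent variables $W_j,V_0,V_1,\dots$ and of auxiliary variables independent of these. This function is Lipschitz in $W_j$ and in each $V_l$. Moreover $\partial S_k/\partial W_j=\mathbf 1_{k\ge j}$, while $\partial S_k/\partial V_l$ lies in $[0,1]$, equals $0$ for $k\le j$, and equals $1$ for $k\ge j+2^l$.*

*Proof.* (a) The density $\gamma_0$ is the $s$-fold convolution of $\frac12e^{-|x|}$. The derivative of this function has absolute value $\frac12e^{-|x|}$. Differentiate $i$ of the factors once each, and rescale.

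(b) The gamma density $\zeta$ of shape $s$ is log-concave. Given $G_l^+-G_l^-=v$, the densities of $G_l^+$ and $G_l^-$ are proportional to $\zeta(x)\zeta(x-v)$ and $\zeta(x+v)\zeta(x)$. By monotonicity of likelihood ratios, the first law increases stochastically with $v$ and the second decreases. This is the two-variable case of Efron's theorem [7].

Let $Q(v,u)$ be the quantile function of the first law. That of the second is $Q(v,u)-v$. Hence $Q(\cdot,u)$ is Lipschitz, with derivative in $[0,1]$. We realize
$$G_l^+=Q(V_l/q_l,U_l),\qquad G_l^-=G_l^+-V_l/q_l,$$
with $U_l$ uniform and independent of $V_l$.

The proportions $\Gamma^\pm_{i,l}/G_l^\pm$, $j<i\le j+2^l$, are independent of $G_l^\pm$. As auxiliary variables, take these proportions, the $U_l$, and the remaining $\Gamma^\pm_{i,l}$ with $i\neq j$. Let $\pi^\pm_{l,k}\in[0,1]$ be the sum of the proportions with $i\le k$. Then
$$\frac{\partial S_k}{\partial V_l}=(\partial_vQ)\,\pi_{l,k}^++(1-\partial_vQ)\,\pi^-_{l,k},$$
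which has the stated properties. ∎

### A.3 The inequality for the reference law

Let $P_1,P_2$ have integrable weak derivatives of orders $0,\dots,s-1$, and let $\Phi(y,v)$ be bounded and Lipschitz. With $P_1$ evaluated at $y$ and $P_2$ at $v$,
$$\iint P_1^{(s-1)}P_2\,\partial_y\Phi-\iint P_1P_2^{(s-1)}\partial_v\Phi=\sum_{i=0}^{s-1}\iint P_1^{(s-1-i)}P_2^{(i)}\,(\partial_y-\partial_v)\Phi.\tag{A.1}$$
Indeed, two integrations by parts show that the $\partial_v$ term of index $i$ cancels the $\partial_y$ term of index $i+1$.

Let $J$ be a $1$-atom, and let $A$ be its $(s-1)$-fold primitive from $-\infty$. By the moment conditions, $A$ is supported in $[-1,1]$. By Lemma A.1,
$$|A^{(i)}|\le C\|J\|_\infty\,\rho\qquad(0\le i\le s-1).$$
For our fixed $j$, define
$$T_{-1}:=\mathbb E\Big[\frac J\rho(W_j)\frac{\partial f(S)}{\partial W_j}\Big],\qquad T_l:=\mathbb E\Big[\frac A\rho(W_j)\,\frac{\gamma_l^{(s-1)}}{\gamma_l}(V_l)\,\frac{\partial f(S)}{\partial V_l}\Big]\quad(l\ge0).$$
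Then $T_{-1}$ is the $j$-th term of $\Lambda_\rho(J,f)$, and $T_l\to0$ by Lemma A.2.

Apply (A.1) in the variables $(W_j,V_0)$ with $(P_1,P_2)=(A,\gamma_0)$, keeping the other variables fixed. The two derivatives of $f(S)$ differ by $\partial_jf(S)$, so
$$|T_{-1}-T_0|\le C\|J\|_\infty\,\mathbb E|\partial_jf(S)|.$$
Next apply (A.1) in $(V_l,V_{l+1})$ with $(P_1,P_2)=(\gamma_l,\gamma_{l+1})$. Lemma A.2 gives
$$|T_l-T_{l+1}|\le C\|J\|_\infty\,q_l^{-(s-1)}\sum_{j<k\le \min(n,\,j+2^{l+1})}\mathbb E|\partial_kf(S)|.\tag{A.2}$$
Now sum over $l$ and $j$. A given $k$ occurs in (A.2) for at most $2^{l+1}$ values of $j$. Since $s-1>\alpha$, we have $\sum_l2^{l+1}q_l^{-(s-1)}<\infty$. Therefore
$$|\Lambda_\rho(J,f)|\le C\|J\|_\infty\,\mathbb E|\nabla f(S)|_1.\tag{A.3}$$

### A.4 General laws and scales

Let $\mu\ge c_0w$ and let $J$ be an $R$-atom. The density $\rho_R(x)=R^{-1}\rho(x/R)$ is at most $C_1R^\alpha w(x)$. Hence $\mu\ge\varepsilon\rho_R$ with $\varepsilon=c_0R^{-\alpha}/C_1$. We can thus generate the walk by marking each step independently with probability $\varepsilon$, drawing marked steps from $\rho_R$, and drawing the others from the residual law.

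Condition on the marks and on the unmarked steps. Then $f(S)=\tilde f(\tilde S)$, where $\tilde S$ is the walk formed by the marked steps divided by $R$. This walk has step law $\rho$, and $|\nabla\tilde f(\tilde S)|_1\le R|\nabla f(S)|_1$. The mark of step $j$ is independent of the other steps, so a change of variables gives
$$\varepsilon\,\Lambda_\mu(J,f)=\mathbb E\,\Lambda_\rho\big(J(R\,\cdot),\tilde f\big).$$
As $J(R\,\cdot)$ is a $1$-atom, (A.3) yields
$$|\Lambda_\mu(J,f)|\le C\varepsilon^{-1}R\,\|J\|_\infty\,\mathbb E|\nabla f(S)|_1,$$
which proves the theorem. ∎

## Appendix B. Proofs of results in Section 2.3

Fix a degree $m$. For an interval $I=[x_I,x_I+|I|)$ and a signed measure $\eta$, let $\Pi_I\eta$ be the polynomial of degree at most $m$ on $I$, extended by zero, that has the same moments of orders $0,\dots,m$ as $\eta$. By scaling,
$$\|\Pi_I\eta\|_\infty\le\frac{C_m}{|I|}\max_{j\le m}\Big|\int\Big(\frac{x-x_I}{|I|}\Big)^jd\eta\Big|.\tag{B.1}$$
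In this appendix $R$ ranges over powers of two, and $B_R:=[-R,R)$.

### B.1 Proof of Theorem 2.3

Take $m=s-2$ and $H=F_\mu-F_\nu$. Put $H_{1/2}:=H$ and, for $R\ge1$,
$$H_R:=H\mathbf 1_{B_R^c}+\Pi_{[R/2,R)}(H\mathbf 1_{B_R}).$$
For $j\le m$, the moment conditions give
$$\Big|\int_{B_R}x^jH\Big|=\Big|\int_{B_R^c}x^jH\Big|\le C_{\alpha,r}KR^{j+1-r}.$$
By (B.1), $H_{R/2}-H_R$ is an $R$-atom of weight at most $C_{\alpha,r}KR^{1+\alpha-r}$, and $H_R\to0$ in $L^1$. The weights are summable because $r>1+\alpha$. Proposition 2.1 concludes the proof. ∎

### B.2 Intermediate laws

We use Sakhanenko's theorem [16] to remove the local irregularities of $\mu$. It states the following. Let $\xi_1,\dots,\xi_n$ be independent and centered, with $\lambda\mathbb E|\xi_i|^3e^{\lambda|\xi_i|}\le\mathbb E\xi_i^2$ for some $\lambda>0$. Then they can be coupled with independent centered Gaussians $\xi_i'$ of the same variances so that, for a universal $c>0$,
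$$\mathbb E\exp\Big(c\lambda\max_{k\le n}\Big|\sum_{i\le k}(\xi_i-\xi_i')\Big|\Big)\le1+\lambda\Big(\sum_i\mathbb E\xi_i^2\Big)^{1/2}.\tag{B.2}$$

**Lemma B.1.** *In the setting of Theorem 2.4, there are a power of two $R_0$ and probability densities $g_R\ge g/2$, $R\ge R_0$, with the following properties. Write $\bar g=g_{R_0}$.*

*(a) The divergence $\chi^2_R:=\int(g_R-g)^2/g$ is at most $CR^{\alpha-2r}$.*

*(b) We have $d(\bar g,g_R)\le CR^{1+\alpha-r}$ if $r<1+\alpha$, and $d(\bar g,g_R)\le C\log R$ if $r=1+\alpha$.*

*(c) For $n\ge2$ and $\delta\in(0,1/2]$, some coupling satisfies $\mathbb P(\max_{k\le n}|S_k^\mu-S_k^{\bar g}|>C\log(n/\delta))\le\delta$.*

*Proof.* Take $m=2$ and $\sigma=\mu-\nu$.

*Step 1: truncated moments.* We claim that
$$M_j(R):=\int_{B_R}x^jd\sigma=O(R^{j-r}),\qquad j=0,1,2.\tag{B.3}$$
For $j=0$, this follows from (2.1) and $\sigma(\mathbb R)=0$. Next, (2.1) implies $|\sigma|([k,k+1))\le Cw(k)$. So for smooth $\psi$,
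$$\Big|\int_{[k,k+1)}\psi\,d\sigma\Big|\le C(1+|k|)^{-1-r}|\psi(k)|+Cw(k)\sup_{[k,k+1]}|\psi'|.$$
Let $\theta=1/R$. Use $\psi=e^{i\theta x}-1-i\theta x+\theta^2x^2/2$ on $B_R$, and $\psi=e^{i\theta x}-1$ outside. Summing over $k$, and using $r\le1+\alpha<3$, we get
$$\varphi_\mu(\theta)-\varphi_\nu(\theta)=i\theta M_1(R)-\tfrac12\theta^2M_2(R)+O(R^{-r}).$$
Taking real and imaginary parts proves (B.3).

*Step 2: construction.* Let $\bar\sigma$ be the function equal to $\sigma([k,k+1))$ on each $[k,k+1)$, and let $\sigma^\circ=\sigma-\bar\sigma$. On each such interval, $\sigma^\circ$ has mass zero and total variation at most $Cw(k)$.

Let $\ell\le R_0$ be powers of two. We partition $B_{R_0}^c$ in two ways: into *cells* $[i\ell,(i+1)\ell)$, and into *dyadic intervals* $[R,2R)$ and $[-2R,-R)$ with $R\ge R_0$. For an interval $I$ of either kind, the test functions in (B.1) are $2/|I|$-Lipschitz on $I$. Hence
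$$|\Pi_I(\sigma^\circ|_I)|\le Cw/|I|.\tag{B.4}$$
For $R\ge R_0$, define
$$g_R:=g+\Pi_{[R/2,R)}(\sigma|_{B_R})+\bar\sigma\mathbf 1_{B_R^c}+\sum_{\text{dyadic }I\subset B_R^c}\Pi_I(\sigma^\circ|_I).$$
Define $\tilde g$ in the same way as $g_{R_0}$, but with the sum taken over cells. By (2.1), (B.1), (B.3) and (B.4),
$$|g_R-g|\le C|x|^{-1-r}\mathbf 1_{|x|\ge R/2},\qquad|\tilde g-g|\le C(R_0^{\alpha-r}+\ell^{-1})\,w,\tag{B.5}$$
with $C$ independent of $\ell$ and $R_0$. Fix $\ell$ and $R_0$ so large that $\tilde g$ and all the $g_R$ are at least $g/2$.

By construction, $g_R$ has the same moments of orders $0,1,2$ as $\mu$ on $B_R$ and on each dyadic interval outside it. The same holds for $\tilde g$ on $B_{R_0}$ and on each cell. In particular, these functions are probability densities.

*Step 3: parts (a) and (b).* Part (a) follows from (B.5) and $g\ge cw$. The function $g_R-g_{2R}$ is supported in $B_{2R}$, is bounded by $CR^{-1-r}$, and has vanishing moments of orders $0,1,2$. Since $s\le3$, its primitive is a $2R$-atom of weight at most $CR^{1+\alpha-r}$. Proposition 2.1 gives (b).

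*Step 4: part (c).* Count $B_{R_0}$ as one more cell. Generate $S^\mu$ and $S^{\tilde g}$ so that their $i$-th steps lie in the same cell, for every $i$. Given the cells, the steps of each walk are independent, and corresponding steps have equal means and variances. The centered steps are bounded by $2R_0$. By (B.2), both walks can be coupled to one Gaussian walk. They are then within $C\log(n/\delta)$ of each other up to time $n$, except with probability $\delta/2$.

On a dyadic interval $I$ of length $R$, the function $(\tilde g-\bar g)\mathbf 1_I$ has vanishing moments of orders $0,1,2$. Every polynomial in (B.4) has integral zero, so the primitive of this function is at most $CR^{-1-\alpha}$ in absolute value. It is thus a $2R$-atom of weight at most $C$.

For a power of two $N\ge R_0$, let $\tilde g_N$ equal $\tilde g$ on $B_N$ and $\bar g$ elsewhere. Proposition 2.1 gives $d(\tilde g_N,\bar g)\le C\log N$. The total variation distance between $\tilde g$ and $\tilde g_N$ is at most $CN^{-\alpha}$. For a suitable $N$ of order $(n/\delta)^{1/\alpha}$, their first $n$ steps can be made equal except with probability $\delta/2$. This proves (c). ∎

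### B.3 Proof of Theorem 2.4

Relative entropy is additive over products and is at most the $\chi^2$ divergence. So Pinsker's inequality gives
$$\Big\|\bigotimes_ig_{R_i}-\bigotimes_ig\Big\|_{\rm TV}\le\Big(\sum_i\chi^2_{R_i}\Big)^{1/2}.\tag{B.6}$$

(a) By Lemma B.1(a), we can choose $R$ of order $(n/\delta^2)^{1/(2r-\alpha)}$ with $n\chi_R^2\le\delta^2/4$. By (B.6), $S^{g_R}$ and $L$ can be made equal up to time $n$, except with probability $\delta/2$. Combine this with Lemma B.1(b), and with Lemma B.1(c) at level $\delta/2$.

(b) Apply (a) independently on consecutive blocks of lengths $n_i=2^{2^i}$, with $\delta=1/n_i$. By the Borel–Cantelli lemma, the error created on block $i$ is eventually at most $C2^i$. These errors sum to $O(\log n)$.

(c) The same blocking, applied to Lemma B.1(c), gives $S_n^\mu-S_n^{\bar g}=O(\log n)$ almost surely. This is $O(a_n)$, because monotonicity and summability imply $a_n\ge cn^{1/p}$.

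Let $R(n)$ be the smallest power of two $R\ge R_0$ with $R^{1+\alpha-r}\ge a_n$. Let $S'$ have independent steps, the $n$-th with density $g_{R(n)}$. Apply Lemma B.1(b) independently on each interval where $R(n)$ is constant. Summing a geometric series gives $S_n^{\bar g}-S_n'=O(a_n)$.

Finally,
$$\sum_n\chi^2_{R(n)}\le C\sum_na_n^{-p}<\infty,$$
as in Kakutani's criterion [11]. Cut time into finite blocks so that the $i$-th block, $i\ge2$, contributes at most $4^{-i}$ to this sum. On each block, couple the steps of $S'$ and $L$ maximally. By (B.6) and the Borel–Cantelli lemma, only finitely many steps differ. Hence $S'_n-L_n$ is eventually constant. ∎

## Appendix C. Proof of Theorem 2.5

### C.1 Parts (a) and (c)

For large real $R$, put $m=\lceil R^\alpha\rceil$ and $\varepsilon=R^{\alpha-r}$. Then $|\varphi_\nu(1/R)|^m$ is bounded below. By exactness, $m|\varphi_\mu(1/R)/\varphi_\nu(1/R)-1|$ is of order $\varepsilon$, which tends to $0$. Therefore
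$$|\varphi_\mu(1/R)^m-\varphi_\nu(1/R)^m|\ge c_1\varepsilon$$
for some $c_1>0$. For a suitable phase $\omega$, the function $u(y)=\cos(y/R+\omega)$ thus satisfies
$$\mathbb Eu(S_m)-\mathbb Eu(L_m)\ge c_1\varepsilon.\tag{C.1}$$
Given $x\ge1$, choose $R$ by $R^{1+\alpha-r}=C_2x$, with $C_2$ a large constant. Then $x/R=\varepsilon/C_2$, so
$$|y-y'|\le2x\quad\Longrightarrow\quad|u(y)-u(y')|\le c_1\varepsilon/2.\tag{C.2}$$

(a) We may assume $n\ge m$, since $m\le Cx^p$. For each walk, average $u$ over its increments on $N=\lfloor n/m\rfloor$ consecutive intervals of length $m$. Each average has variance at most $1/N$. If the walks stay within $x$, then (C.1) and (C.2) force one average to deviate from its mean by at least $c_1\varepsilon/4$. By Chebyshev's inequality, this has probability at most
$$\frac C{N\varepsilon^2}\le\frac{CR^{2r-\alpha}}n\le\frac{Cx^p}n .$$

(c) The hypothesis is unchanged when $(a_n)$ is multiplied by a constant. It therefore suffices to show that $E=\{|S_n-L_n|\le a_n\text{ for all }n\}$ is null. By Cauchy condensation, the series still diverges if $a_n$ is replaced by $\max(a_n,n^{1/p})$. So we may assume $a_n\to\infty$.

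For $i\ge1$, let $I_i=\{n:2^{i-1}<a_n\le2^i\}$, and take $m,\varepsilon,u$ as above with $x=2^i$. The set $I_i$ contains at least $|I_i|/m-2$ consecutive time intervals of length $m$. Enumerate these intervals over all $i$. Write $\varepsilon_k,u_k$ for the parameters of the $k$-th interval, and $\Delta_k$ for the increment over it.

The intervals in $I_i$ contribute at least $c|I_i|2^{-ip}-2\varepsilon^2$ to $\sum_k\varepsilon_k^2$, and $\varepsilon$ decays geometrically in $i$. Hence $v_N:=\sum_{k\le N}\varepsilon_k^2\to\infty$. Since $\sum_k\varepsilon_k^2/v_k^2<\infty$, Kolmogorov's strong law applies to each walk separately. With (C.1), it gives
$$\liminf_{N\to\infty}\frac1{v_N}\sum_{k\le N}\varepsilon_k\big(u_k(\Delta_kS)-u_k(\Delta_kL)\big)\ge c_1\quad\text{almost surely.}$$
On $E$, (C.2) bounds the same quantity by $c_1/2$. So $\mathbb P(E)=0$. ∎

### C.2 Part (b)

We test with the running maximum, which collects a contribution from every scale. Let $\lambda>0$ be small and $z=1-\lambda^\alpha$. Let $\tau$ be independent of the walks, with $\mathbb P(\tau=k)=(1-z)z^k$ for $k\ge0$. Set
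$$\Psi(\mu):=\mathbb E\exp\Big(-\lambda\max_{0\le k\le\tau}S^\mu_k\Big).$$
Spitzer's identity [17] states that
$$\log\Psi(\mu)=-\sum_{k\ge1}\frac{z^k}k\,\mathbb E\big(1-e^{-\lambda\max(S^\mu_k,0)}\big).$$
By symmetry, and since $e^{-\lambda|y|}$ is a Cauchy characteristic function,
$$\log\Psi(\mu)=-\frac1{2\pi}\int\log\Big(\frac{1-z\varphi_\mu(\theta)}{1-z}\Big)\frac{\lambda\,d\theta}{\lambda^2+\theta^2}.$$
The same formula holds for $\nu$. There the ratio is at most $1+C|\theta/\lambda|^\alpha$, so $\Psi(\nu)\ge c$. Subtracting,
$$\log\frac{\Psi(\nu)}{\Psi(\mu)}=\frac1{2\pi}\int\log\Big(1+\frac{z(\varphi_\nu-\varphi_\mu)}{1-z\varphi_\nu}\Big)\frac{\lambda\,d\theta}{\lambda^2+\theta^2}.$$

Fix a small $\theta_0>0$. On $0<|\theta|\le\theta_0$, the even function $\varphi_\nu-\varphi_\mu$ has constant sign and size of order $|\theta|^{1+\alpha}$, while $1-z\varphi_\nu$ is of order $\lambda^\alpha+|\theta|^\alpha$. So the logarithm has constant sign, and size at least $c|\theta|$ when $|\theta|\ge\lambda$. This range contributes at least $c\lambda\log(1/\lambda)$ in absolute value.

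The range $|\theta|>\theta_0$ contributes $O(\lambda)$. To see this, note that $\frac12(1-\varphi_\mu)\le1-z\varphi_\mu\le2$. Choose a compact $B\subset(0,\infty)$ with $\mu(B)>0$. Jensen's inequality gives
$$-\log(1-\varphi_\mu(\theta))\le C+C\int_B|\log(1-\cos\theta x)|\,d\mu(x),$$
and the right side is integrable against $\theta^{-2}d\theta$ on this range. We conclude that, for small $\lambda$,
$$|\Psi(\mu)-\Psi(\nu)|\ge c_2\lambda\log(1/\lambda).\tag{C.3}$$

Now take $\lambda=n^{-1/5}$. Cut both walks into $\lceil\lambda^{-2}\rceil$ consecutive segments, whose common lengths are independent copies of $\tau$. The expected total length is $O(n^{4/5})$, so with probability tending to one the segments end before time $n$.

For each walk, average $e^{-\lambda M}$ over the segments, where $M$ is the maximum of a segment relative to its starting point. These averages have means $\Psi(\mu)$ and $\Psi(\nu)$, and standard deviations at most $\lambda$. If the walks stay within $x$, the averages differ by at most $2\lambda x$. For $x=\frac{c_2}{4}\log(1/\lambda)$, (C.3) and Chebyshev's inequality show that this has probability tending to zero. ∎

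## Appendix D. Proof of Theorem 3.1

Translate both laws by the same integer so that $g\ge cw$ on $[0,\infty)$. This preserves the assumptions and the difference $S-L$. Both laws have exponentially small left tails.

In Appendix B.2, replace $B_R$ by $(-\infty,R)$. The bound (B.3) is unaffected. The conditional laws on $B_{R_0}$ have exponential moments, so (B.2) applies with a small fixed $\lambda$. All modifications of $g$ now lie in $[R_0/2,\infty)$, and every $R$-atom that occurs is supported in $[R/4,R]$. It remains to replace Proposition 2.1 for such atoms, and for laws dominating $cw\mathbf 1_{[0,\infty)}$.

Let $b\ge4$ be an integer. In Appendix A, use the reference density $\rho^+$, which is bounded below on $[1/4,1]$, and the block variables
$$G_l:=\sum_{j<i\le j+b2^l}\Gamma^+_{i,l},\qquad V_l:=q_lG_l .$$
The derivative $\partial S_k/\partial V_l$ is now a partial sum of the proportions $\Gamma^+_{i,l}/G_l$. So Lemma A.2(b) holds with $b2^l$ in place of $2^l$. The variable $G_l$ is gamma with shape $bs$, and Leibniz's rule gives
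$$\Big|\frac{\gamma_l^{(i)}}{\gamma_l}(V_l)\Big|\le q_l^{-i}\Big(1+\frac{bs}{G_l}\Big)^i,\qquad 0\le i\le s-1.$$
Moreover $\mathbb P(G_l<bs/2)\le e^{-cb}$ and $\mathbb E(1+bs/G_l)^{2s}\le C$, uniformly in $b$.

On the event $\{G_l,G_{l+1}\ge bs/2\}$, the estimate behind (A.2) is unchanged up to a constant, except that the sum runs to $j+b2^{l+1}$. By the Cauchy–Schwarz inequality, the complement contributes at most
$$C\|J\|_\infty\,q_l^{-(s-1)}e^{-cb}\sup|\nabla f|_1 .$$
The term $T_{-1}-T_0$ is handled in the same way, with a sum over $j\le k\le j+b$. Summing over $l$ and $j$, and rescaling as in Appendix A.4, we obtain for each law $\mu'\ge cw\mathbf 1_{[0,\infty)}$
$$|\Lambda_{\mu'}(J,f)|\le Cb\,[J]\Big(\mathbb E|\nabla f(S^{\mu'})|_1+ne^{-cb}\sup|\nabla f|_1\Big).$$

Take $b=\lceil C\log(n/\delta)\rceil$ and apply Lemma 2.2. Up to time $n$, the conclusion of Proposition 2.1 then holds with an extra factor $C\log(n/\delta)$, outside an event of probability $\delta$. The proof of Theorem 2.4(a) uses that proposition twice, through parts (b) and (c) of Lemma B.1. Replacing $\delta$ by $\delta/3$ completes the proof. ∎
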